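\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\Jac{\mathrm{Jac}}
\def\Pic{\mathrm{Pic}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\dv{\mathrm{div}\,}
\def\im{\mathrm{Im}\,}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{All Jacobians as Billiard Algebras of One Pencil of Quadrics: Poncelet Porisms beyond Hyperelliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dragovi\'c and Radnovi\'c built the group law of a hyperelliptic Jacobian from billiard reflections of lines in confocal quadrics, and left open the problem of a synthetic addition law for non-hyperelliptic Jacobians. We give such a law for every curve. The billiard law is extended from lines, which are matrices of rank two, to matrices of any rank. A single confocal family in $\mathbf P^{3g-1}$, over any algebraically closed field, then has the Jacobian of every curve of genus $g\ge2$ as a group generated by reflections. Sums are constructed from double reflection configurations, and the least rank needed is the gonality of the curve. In the real form of the theory, the billiard in one fixed Hermitian quadric realizes every pointed bordered Riemann surface whose double has genus $g$. Any two rays with a common caustic are joined, up to symmetry, by at most $g$ one-sided reflections, and this bound is sharp. We deduce Poncelet porisms and Cayley conditions for non-hyperelliptic curves. Ordinary quadrics with ordinary mirror reflections yield, in the same way, every Prym variety.
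\end{abstract}

\tableofcontents

\section{Introduction}

Poncelet's closure theorem expresses the group law of an elliptic curve in terms of points and lines. Griffiths and Harris \cite{GH} proposed to look for its analogues in higher dimensions. For hyperelliptic Jacobians this was done by Dragovi\'c and Radnovi\'c \cite{DR}, building on the work of Reid, Donagi and Kn\"orrer \cite{Re,Don,Kn}. They used billiard reflections to add lines tangent to $d-1$ confocal quadrics in $\mathbf E^d$, and called the resulting group the {\em billiard algebra}. Their paper ends with the problem of finding a synthetic addition law for non-hyperelliptic Jacobians.

\smallskip

Lines cannot serve this purpose. A line meets each quadric twice, so its impact points form a double cover of the pencil. We therefore change the moving object. A line is described by its Pl\"ucker matrix $M$, and a billiard reflection has two properties: {\em the new matrix is the mirror image of the old one, and their difference is a multiple of the normal to the quadric}. Both make sense for a matrix of any rank, which we call a {\em ray}. We take them as the billiard law. We also admit Hermitian quadrics with their complex reflections, and the algebraic form of these over any field. The law refers to no curve, but it conserves a plane curve attached to the ray, its {\em caustic}. The main result (Theorems \ref{th:algebra} and \ref{th:all}) is the following.

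\smallskip

{\em Fix a confocal family in $\mathbf P^{N-1}$ over an algebraically closed field, and let $g\ge2$, $N\ge3g$. Every smooth projective curve $C$ of genus $g$ is the normalization of a caustic. The reflections of the regular rays with this caustic commute. Modulo the symmetries of the family, they generate $\Jac(C)$, and any two rays are joined by at most $g$ of them. The sum of two general rays is the corner of a grid of double reflection configurations.}

\smallskip

For Hermitian rays the construction has no exceptional cases. The rays with a given caustic form a compact torus on which all reflections and all sums are defined (Theorem \ref{th:real}). The bound $g$ holds even if the side from which the quadrics are hit is prescribed, and then it is sharp (Theorem \ref{th:positive}). Moreover, one quadric is enough (Theorem \ref{th:table} and Corollary \ref{cor:disc}):

\smallskip

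{\em The billiard in one fixed Hermitian quadric of signature $(2g+1,2g+1)$ realizes every pointed bordered Riemann surface $(\Sigma,p)$ whose double has genus $g$. The corresponding trajectories close up to symmetry after $\ell$ reflections if and only if $\Sigma$ is an $\ell$-sheeted cover of the disc totally ramified at $p$.}

\smallskip

The method reaches beyond Jacobians as well. For ordinary quadrics, ordinary mirror reflections and skew-symmetric rays, {\em every Prym variety is a billiard algebra} (Theorem \ref{th:prym}). This includes the general principally polarized Abelian variety of dimension at most five.

\smallskip

The algebraic tools have a long history. The correspondence between determinantal representations and line bundles is classical \cite{V1,Be}; for generalized Jacobians of spectral curves see \cite{Ga}. As a formula, our reflection turns out to be the elementary transformation of determinantal representations introduced by Liv\v sic and Kravitsky and described by Vinnikov \cite{V2}; see also \cite{Bu}. Proposition \ref{prop:bundles} and Theorem \ref{th:shift} are versions of these results. We prove them because we need singular curves, arbitrary characteristic, and matrices rather than their equivalence classes. Commuting B\"acklund transformations that act by translations on Jacobians and Prym varieties are studied in \cite{MV,KV,FJ}. In the real case, the torus of definite representations of a smooth curve is due to Vinnikov \cite{V3}, and we borrow extremal and convexity arguments from Ahlfors \cite{Ah} and Widom \cite{Wi}. What we add is the billiard law from which these transformations arise, the synthetic addition based on it, the porisms, and the theorems that one confocal family, or one quadric, contains all curves of a given genus.

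\smallskip

Section \ref{sec:prelim} introduces the billiard law and the Cayley curve of a ray. Section \ref{sec:algebra} constructs the billiard algebra, first over an algebraically closed field and then in the real case. Section \ref{sec:poncelet} contains the theorems of Poncelet and Cayley type, the universal table, and the Prym varieties. Section \ref{sec:conclusion} records the limits of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Confocal Families of Quadrics and Reflection of Lines}

Let $A=\mathrm{diag}(a_1,\dots,a_N)$, where $N\ge3$ and the $a_i$ are distinct real numbers. The confocal family of Hermitian quadrics in $\mathbf{CP}^{N-1}$ is
$$
\cQ_a\ :\ \frac{|x_1|^2}{a_1-a}+\dots+\frac{|x_N|^2}{a_N-a}=0 .
$$
Its real points form an ordinary confocal family. A non-degenerate confocal family in $\mathbf E^{N-1}$ is projectively equivalent to one of these, and the reflection of lines depends only on the family \cite[Section 2.2]{DR}.

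For $x\in\cQ_a$ put $n=(A-a)^{-1}x$ and $\pi=nn^*/(n^*n)$. The complex tangent hyperplane at $x$ is $n^\perp$. Since $n^*x=0$, we have
$$
\tr(\pi A)=a,\qquad [\pi,A]=\frac{nx^*-xn^*}{n^*n}.
$$
Thus $[\pi,A]$ represents the normal to $\cQ_a$ at $x$.

A real oriented line with orthonormal basis $x,v$ is represented by the Hermitian matrix $M=i(vx^T-xv^T)$. If $x\in\cQ_a$, the reflection at $x$ replaces $v$ by $hv$, where $h=1-2\pi$. The reflected line has the matrix
\begin{equation}\label{eq:line}
M'=hMh^{-1}=M-2i(n^Tv)\,[\pi,A].
\end{equation}
The coefficient $n^Tv$ is the Joachimsthal integral. Its sign records the side of $\cQ_a$ from which the line arrives.

\subsection{Billiard Law over an Arbitrary Field}

Let $k$ be algebraically closed and let $A=\mathrm{diag}(a_1,\dots,a_N)$ have distinct entries in $k$. Points of $\mathbf P^{N-1}$ are columns $n$, and hyperplanes are rows $u$.

A {\em mirror} is a projector $\pi=nu/(un)$, with {\em centre} $n$ and {\em axis} $u$. It is {\em tangent to $\cQ_a$} if $\tr(\pi A)=a$, that is, if $u(A-a)n=0$. This pencil of quadrics in the variables $(n,u)$ is what we mean by a confocal family over $k$. For $u=n^T$ it is the dual of an ordinary confocal family, and for $u=n^*$ of a Hermitian one. The homology with mirror $\pi$ and ratio $t$ is $h_\pi(t)=1+(t-1)\pi$.

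\begin{definition}\label{def:law}
A {\em ray} is an $N\times N$ matrix. Rays $M,M'$ {\em obey the billiard law} at the mirror $\pi$, with {\em ratio} $t\ne0,1$ and {\em impulse} $c\ne0$, if
$$
M'=h_\pi(t)\,M\,h_\pi(t)^{-1}=M+c\,[\pi,A].
$$
The {\em caustic} of $M$ is the plane projective curve with affine equation
$$
F(\lambda,\nu)=\det(\lambda-A-\nu M)=0 .
$$
A {\em symmetry} is a conjugation by a diagonal matrix.
\end{definition}

We encode $(t,c)$ by the two distinct non-zero numbers $\nu_1,\nu_2$ with
$$
t=\nu_2/\nu_1,\qquad c=1/\nu_2-1/\nu_1 .
$$

\begin{theorem}[One Reflection Theorem]\label{th:one}
A ray $M$ can be reflected at $\pi$ with ratio $t$ and impulse $c$ if and only if $n$ is an eigenvector of $A+\nu_1M$ and $u$ is a left eigenvector of $A+\nu_2M$. The eigenvalues are $a+\mu\nu_1$ and $a+\mu\nu_2$, where $a=\tr(\pi A)$ and $\mu=\tr(\pi M)$. In this case
\begin{equation}\label{eq:conj}
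A+\nu M'=h_\pi(\theta(\nu))\,(A+\nu M)\,h_\pi(\theta(\nu))^{-1},\qquad
\theta(\nu)=\frac{1-\nu/\nu_1}{1-\nu/\nu_2}.
\end{equation}
In particular, $M$ and $M'$ have the same caustic.
\end{theorem}

\begin{proof}
With respect to $k^N=kn\oplus\ker u$, write
$$
A=\begin{pmatrix}a&\beta_A\\ \gamma_A&*\end{pmatrix},\qquad
M=\begin{pmatrix}\mu&\beta\\ \gamma&*\end{pmatrix},\qquad
[\pi,A]=\begin{pmatrix}0&\beta_A\\ -\gamma_A&0\end{pmatrix}.
$$
Conjugation by $h_\pi(t)$ multiplies $\beta$ by $t$ and $\gamma$ by $t^{-1}$. So the law is equivalent to $\beta_A=-\nu_2\beta$ and $\gamma_A=-\nu_1\gamma$, which are the two eigenvector conditions. The off-diagonal blocks of $A+\nu M$ are then $(\nu-\nu_2)\beta$ and $(\nu-\nu_1)\gamma$. Those of $A+\nu M'$ are $t(\nu-\nu_1)\beta$ and $t^{-1}(\nu-\nu_2)\gamma$. This gives (\ref{eq:conj}).
\end{proof}

For a real line and a real mirror with $u=n^T$ we have $\mu=0$, so the point of tangency $(A-a)n=-\nu_1Mn$ lies on the line. Together with (\ref{eq:line}), this shows that for such mirrors and $t=-1$, Definition \ref{def:law} is exactly the classical law.

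\subsection{Generalized Cayley Curve of a Ray}\label{sec:cayley}

From now on $F$ is irreducible. Let $\Gamma$ be the caustic, $C$ its normalization and $g$ the genus of $C$. The polynomial $F$ has degree $N$, is monic in $\lambda$, and satisfies $F(\lambda,0)=\prod(\lambda-a_i)$. Hence the functions $\lambda,\nu$ on $C$ have the following properties:
\begin{equation}\label{eq:data}
(\nu)_0=Z=z_1+\dots+z_N,\qquad \lambda(z_i)=a_i,\qquad (\lambda)_\infty\le H:=(\nu)_\infty .
\end{equation}

Conversely, let a smooth projective curve $C$ carry functions satisfying (\ref{eq:data}). The characteristic polynomial $F$ of $\lambda$ over $k(\nu)$ is a polynomial of total degree $N$ with $F(\lambda,0)=\prod(\lambda-a_i)$. It is a power of the minimal polynomial and has no multiple factor. So it is irreducible, and $C$ is the normalization of $\Gamma=\{F=0\}$. Proposition \ref{prop:bundles} will show that every such $\Gamma$ is a caustic.

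\begin{definition}
The {\em generalized Cayley curve} of a ray $M$ with caustic $\Gamma$ is the morphism $n_M:C\to\mathbf P^{N-1}$ defined by $(A+\nu M)n_M=\lambda n_M$.
\end{definition}

The coordinates of $n_M$ are sections of $\cL_M=n_M^*\cO(1)$. At $z_i$ only the $i$-th coordinate is non-zero; let $\tau_i$ be its value. Denote by $\Pic_Z$ the group of isomorphism classes of line bundles with a trivialization over $Z$, and put $[M]=(\cL_M,\tau)\in\Pic_Z$.

The degree zero part $J_Z$ of $\Pic_Z$ is the generalized Jacobian with modulus $Z$. A divisor $D$ disjoint from $Z$ has a class $[D]\in\Pic_Z$, given by $\cO(D)$ and its section $1$. This class vanishes exactly when $D=\dv f$ with $f(z_1)=\dots=f(z_N)$.

\begin{proposition}\label{prop:bundles}
Put $m=g+N-1$. Then $\deg\cL_M\ge m$, with equality whenever $\Gamma$ is smooth. Call $M$ {\em regular} if equality holds, and let $T(\Gamma)$ be the set of regular rays with caustic $\Gamma$. The map $M\mapsto[M]$ is a bijection
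$$
T(\Gamma)\longrightarrow\{(\cL,\tau)\in\Pic_Z:\ \deg\cL=m,\ H^0(\cL(-H))=0\}.
$$
Two rays of $T(\Gamma)$ differ by a symmetry exactly when their line bundles are isomorphic.
\end{proposition}

\begin{proof}
The coordinates of $n_M$ define a map $\cO^N\to\nu_*\cL_M$ of bundles on $\mathbf P^1$, which is an isomorphism over $\nu=0$. By Riemann--Roch, $\nu_*\cL_M$ has degree $\deg\cL_M-m$. So this number is non-negative, and it vanishes exactly when the map is an isomorphism. In that case $H^0(\cL_M(-H))=0$.

The image of $\cO^N$ is stable under multiplication by $\lambda$ over the affine line, and by $\lambda/\nu$ near infinity. If $\Gamma$ is smooth, these functions generate the algebra $\nu_*\cO_C$. The image then comes from an $\cO_C$-submodule of $\cL_M$ that contains generators of $\cL_M$, so it is all of $\nu_*\cL_M$.

Now let $(\cL,\tau)$ belong to the right-hand side. The bundle $\nu_*\cL$ has degree zero and no positive summand, so it is trivial. There is therefore a unique basis $s=(s_1,\dots,s_N)^T$ of $H^0(\cL)$ with $s_i(z_j)=\delta_{ij}\tau_j$. It generates $\cL$, and $H^0(\cL(H))=H^0(\cL)\oplus\nu H^0(\cL)$. Hence $\lambda s=(A'+\nu M)s$ for unique constant matrices $A',M$. Evaluation on $Z$ gives $A'=A$. The polynomial $\det(\lambda-A-\nu M)$ vanishes on $C$, so it equals $F$. This construction is inverse to $M\mapsto[M]$.

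Finally, conjugation by $\mathrm{diag}(d_i)$ replaces $\tau_i$ by $d_i\tau_i$.
\end{proof}

Since $\cL(-H)$ has degree $g-1$, we may regard $T(\Gamma)$ as a dense open subset of a coset of $J_Z$. Its quotient by the symmetries is the complement of a theta divisor in $\Jac(C)$.

\smallskip

The axes of the mirrors can also be read from the Cayley curve. Let $M\in T(\Gamma)$. For $q\notin H$, let $H_q$ be the fibre of $\nu$ through $q$, taken as a divisor. Restriction identifies the sections $un_M$ with $H^0(\cL_M|_{H_q})$. So there is a unique hyperplane $u=u_M(q)$ such that $un_M$ vanishes on $H_q-q$, and it depends regularly on $q$. The section
$$
u\bigl(A+\nu(q)M-\lambda(q)\bigr)n_M=(\lambda-\lambda(q))\,un_M-(\nu-\nu(q))\,uMn_M
$$
vanishes on all of $H_q$. Thus $u_M(q)$ is a left eigenvector of $A+\nu(q)M$ with eigenvalue $\lambda(q)$.

\begin{definition}
A {\em label} is a pair $(p,q)$ of points of $C$ such that $\nu(p),\nu(q)$ are finite, non-zero and distinct. If $u_M(q)n_M(p)\ne0$, we denote by $R_{pq}M$ the reflection of $M$ with centre $n_M(p)$, axis $u_M(q)$, $\nu_1=\nu(p)$ and $\nu_2=\nu(q)$.
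\end{definition}

At smooth points of $\Gamma$ the eigenspaces are lines. By Theorem \ref{th:one}, the $R_{pq}$ are therefore all the reflections of $M$, apart from those using additional eigenvectors at singular points of $\Gamma$. We exclude the latter.

The label determines the quadric, the ratio and the impulse, independently of $M$. Indeed, the chord $pq$ of $\Gamma$ meets the line $\nu=0$ at $\lambda=a$. The ratio $t$ is a cross-ratio of $p$, $q$, this point and the point at infinity of the chord.

\begin{example}
For a general real line,
$$
F=\prod_{i=1}^N(\lambda-a_i)-\nu^2\prod_{j=1}^{N-2}(\lambda-\alpha_j),
$$
where the $\cQ_{\alpha_j}$ are the quadrics it touches. So $\Gamma$ records the classical caustics, and $C$ is hyperelliptic of genus $N-2$. The curve $n_M$ is the generalized Cayley curve of \cite[Section 2.4]{DR}. Its degree is $2N-3=m$, so the line is regular. The two points where the line meets $\cQ_a$ have labels $(p,q)$ and $(q,p)$, with $\lambda(p)=\lambda(q)=a$. Iteration of $R_{pq}$ is the usual billiard in $\cQ_a$.
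\end{example}

\section{Billiard Law and Algebraic Structure on the Set of Rays}\label{sec:algebra}

\subsection{Reflections as Translations}\label{sec:shift}

\begin{theorem}\label{th:shift}
Let $M\in T(\Gamma)$ and let $(p,q)$ be a label. The ray $R_{pq}M$ is defined if and only if $H^0(\cL_M(q-p-H))=0$. It then belongs to $T(\Gamma)$, and
$$
[R_{pq}M]=[M]+[q-p].
$$
\end{theorem}

\begin{proof}
Let the vectors $n,u$ represent $n_M(p),u_M(q)$. If $un=0$, the non-zero section $un_M$ vanishes on $H_q-q+p$. Then $H^0(\cL_M(q-p-H))\ne0$.

Suppose $un\ne0$, and put $M'=R_{pq}M$. By (\ref{eq:conj}), an eigenvector of $A+\nu M'$ is
\begin{equation}\label{eq:transport}
n'=h_\pi(\theta(\nu))\,n_M=n_M+(\theta(\nu)-1)\,\frac{un_M}{un}\,n .
\end{equation}
The polar divisor of $\theta(\nu)$ is $H_q$, and $un_M$ vanishes on $H_q-q$. Also $n'(p)=0$, since $\theta(\nu(p))=0$. So the coordinates of $n'$ are sections of $\cL_M(q-p)$.

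On $Z$ we have $\theta=1$ and $n'=n_M$. The map $\cO^N\to\nu_*\cL_M(q-p)$ given by $n'$ is thus injective. Both bundles have degree zero, so it is an isomorphism. Hence $n'$ has no base points, $\cL_{M'}=\cL_M(q-p)$ with the same $\tau$, and $H^0(\cL_{M'}(-H))=0$.
\end{proof}

\begin{theorem}[Double Reflection Theorem]\label{th:double}
Let $R_j=R_{p_jq_j}$ for $j=1,2$. Suppose that $M_1=R_1M$, $M_2=R_2M$ and $M_{12}=R_2M_1$ are defined. Then $R_1M_2$ is defined and equals $M_{12}$.

Suppose further that the four numbers $\nu(p_j),\nu(q_j)$ are distinct. Let $\pi_j,n_j,u_j,\theta_j$ be the data of the reflection $M\to M_j$. Then the mirror of $M_1\to M_{12}$ has centre and axis
\begin{equation}\label{eq:drc}
h_{\pi_1}\bigl(\theta_1(\nu(p_2))\bigr)\,n_2,\qquad
u_2\,h_{\pi_1}\bigl(\theta_1(\nu(q_2))\bigr)^{-1},
\end{equation}
and symmetrically for $M_2\to M_{12}$. In particular, the four centres are collinear and the four axes belong to a pencil.
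\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{th:shift} and Proposition \ref{prop:bundles}. The formula for the centre is (\ref{eq:transport}) evaluated at $p_2$. The formula for the axis follows by restricting (\ref{eq:transport}) to $H_{q_2}$, where $\theta_1(\nu)$ is a non-zero constant. A homology preserves every line through its centre and every pencil containing its axis, which gives the last assertion.
\end{proof}

As in \cite{DR}, we call $M,M_1,M_2,M_{12}$ a {\em double reflection configuration}. Its opposite mirrors touch the same quadric. By (\ref{eq:drc}), two adjacent mirrors determine the other two by joins, intersections and transfer of cross-ratios.

\subsection{The Group Structure}

To add rays, we first need a way to find a trajectory between two given ones. It is enough to cut their Cayley curves with a hyperplane.

\begin{lemma}\label{lem:cut}
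Let $w$ be a hyperplane with all coordinates non-zero, and let $D_M$ be the divisor of $wn_M$. Then $M\mapsto D_M$ is a bijection from $T(\Gamma)$ onto a dense open subset of $\mathrm{Sym}^mC$, and
$$
[M']-[M]=[D_{M'}-D_M].
$$
\end{lemma}

\begin{proof}
The section $wn_M$ has the value $w_i\tau_i$ at $z_i$. It therefore identifies $[M]$ with $\cO(D_M)$ trivialized by the numbers $1/w_i$, which gives the formula. Conversely, let $D\ge0$ have degree $m$, avoid $Z$ and satisfy $H^0(\cO(D-H))=0$. The same trivialization of $\cO(D)$ defines a ray $M$. The sections $wn_M$ and $1$ agree on $Z$, so they coincide, and $D_M=D$.
\end{proof}

\noindent{\em Neutral element}

\smallskip

Fix a ray $O\in T(\Gamma)$. The map $n_O$ separates the points of each fibre of $\nu$. It is birational onto its image, because $\lambda$ and $\nu$ can be recovered from $(A+\nu O)n=\lambda n$. So two general hyperplanes $w,w'$ cut it at points $p_1,\dots,p_m$ and $p_1',\dots,p_m'$ where the $2m$ values of $\nu$ are finite, non-zero and distinct. Fix such $w,w'$.

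\medskip

\noindent{\em Addition}

\smallskip

Let $M,M'\in T(\Gamma)$.
\begin{enumerate}
\item Cut the Cayley curve of $M$ with $w$, at $q_1,\dots,q_m$. Cut that of $M'$ with $w'$, at $q_1',\dots,q_m'$.
\item Starting from $O$, follow the trajectory with labels $(p_i,q_i)$ and the trajectory with labels $(p_j',q_j')$.
\item Take these as two sides of an $m\times m$ grid, and complete each square to a double reflection configuration. Let $M\oplus M'$ be the corner opposite to $O$.
\end{enumerate}

\noindent{\em Opposite element}

\smallskip

The opposite of $M$ is the end of the trajectory from $O$ with labels $(q_i,p_i)$.

\begin{theorem}\label{th:algebra}
Let $\Gamma$ be an irreducible caustic with normalization $C$.
\begin{itemize}
\item[(a)] The reflections generate a group of birational transformations of $T(\Gamma)$ isomorphic to $J_Z$. On rays modulo symmetries they generate $\Jac(C)$.
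\item[(b)] For general $M,M'$ all steps of the addition are defined, the two trajectories end at $M$ and $M'$, and
$$
[M\oplus M']=[M]+[M']-[O].
$$
The same corner is obtained from any trajectories from $O$ to $M$ and to $M'$ whose grid is defined. Thus, modulo symmetries, $\oplus$ is the group law of $\Jac(C)$.
\item[(c)] If $g\ge2$, any two rays of $T(\Gamma)$ are joined, up to a symmetry, by a trajectory of at most $g$ reflections.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Every element of $J_Z$ is the class of a divisor of degree zero disjoint from $Z+H$. Such a divisor is a sum of differences $q-p$. If $\nu(p)=\nu(q)$, write $q-p=(q-y)+(y-p)$ with $y$ general. Now apply Theorem \ref{th:shift}.

\smallskip

(b) By Lemma \ref{lem:cut}, the $q_i,q_j'$ are general points of $C$. The line bundle prescribed at a vertex of the grid has the form $\cL_O(E'-E)$. Here $E$ is a sum of some of the $p_i,p_j'$, and $E'$ is a sum of equally many general points. The bundle $\cL_O(-H-E)$ has $h^0=0$ and $h^1=\deg E$. Adding a general point lowers a positive $h^1$ by one and leaves $h^0$ unchanged. So $H^0(\cL_O(E'-E-H))=0$ at every vertex. The assertions now follow from Theorems \ref{th:shift} and \ref{th:double} and Lemma \ref{lem:cut}.

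\smallskip

(c) Let $\xi\in\Jac(C)$ be the class of $\cL_{M'}\otimes\cL_M^{-1}$; we may assume $\xi\ne0$. For general $e\in\Pic^g(C)$, the classes $e$ and $e+\xi$ contain unique effective divisors $D$ and $D'$. They are reduced and avoid $Z+H$.

We claim that no fibre of $\nu$ meets both. Let $W\subset\Pic^{g-1}(C)$ be the theta divisor. If $p\in D$ and $q\in D'$, then $e\in(p+W)\cap(q-\xi+W)$. Since $W$ is irreducible and is preserved by no non-zero translation, this intersection has dimension at most $g-2$ unless $q-p$ represents $\xi$. At most two pairs $(p,q)$ represent $\xi$, because a curve of genus at least $2$ has at most one pencil of degree $2$. The pairs with $\nu(p)=\nu(q)$ form a curve. So they exclude a set of classes $e$ of dimension at most $g-1$, which proves the claim.

Choose $q\in D'$. If $u_M(q)n_M$ vanished on $D$, it would give a non-zero section of
$$
\cL_M(q-D-H_q)\subset\cL_M(D'-D-H_q)\cong\cL_{M'}(-H),
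$$
which is impossible. So $R_{pq}M$ is defined for some $p\in D$. Replace $M,D,D'$ by $R_{pq}M,\ D-p,\ D'-q$ and repeat. After $g$ steps we reach a ray with line bundle $\cL_{M'}$.
\end{proof}

\subsection{Every Curve Is a Caustic}

\begin{theorem}\label{th:all}
Fix $A$. Let $C$ be a smooth projective curve of genus $g$ with a rational function $\lambda$ of degree $r\ge1$, and suppose $N\ge2g+r$. Then $C$ is the normalization of a caustic all of whose regular rays have rank $r$. Conversely, the normalization of an irreducible caustic of a ray of rank $r$ has gonality at most $r$.

In particular, for $g\ge2$ and $N\ge3g$, the Jacobian of every curve of genus $g$ is a billiard algebra of the given confocal family. The least rank of the rays realizing a given curve is its gonality.
\end{theorem}

\begin{proof}
Choose points $z_i$ with $\lambda(z_i)=a_i$, and let $Z$ be their sum. The linear system $|Z-(\lambda)_\infty|$ has degree at least $2g$, so it has no base points. Take a member $E$ disjoint from $Z+(\lambda)_\infty$, and a function $\nu$ with divisor $Z-(\lambda)_\infty-E$. Then (\ref{eq:data}) holds, and Proposition \ref{prop:bundles} provides the rays.

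Divide $(A+\nu M)n_M=\lambda n_M$ by $\nu$ and restrict to $H=(\lambda)_\infty+E$. This shows that $M$ is the matrix of multiplication by $\lambda/\nu$ on $H^0(\cL_M|_H)$. The function $\lambda/\nu$ vanishes on $E$ and is invertible along $(\lambda)_\infty$. So $M$ has rank $r$.

If $M$ has rank $r$, then $F$ has degree at most $r$ in $\nu$, so the non-constant function $\lambda$ has degree at most $r$. For the last assertion, recall that a curve of genus $g\ge2$ has gonality at most $g$.
\end{proof}

\subsection{Real Case}\label{sec:real}

Let $k=\mathbf C$ and let $A$ be real. Denote by $T_{\mathbf R}(\Gamma)$ the set of Hermitian rays in $T(\Gamma)$. A reflection of such a ray is {\em unitary} if $u=n^*$ and $|t|=1$. It is then an isometry fixing a complex tangent hyperplane of a Hermitian quadric of the family.

Since $F$ is irreducible, $A$ and $M$ have no common invariant subspace other than $0$ and $\mathbf C^N$. In particular $[\pi,A]\ne0$, and the impulse of a unitary reflection is imaginary. We call the reflection {\em positive} if $\im c>0$. As (\ref{eq:line}) shows for lines, this prescribes the side from which the quadric is hit.

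On a real curve, a bar denotes conjugation of points, divisors and bundles, and $\bar f(z)=\overline{f(\bar z)}$. Let $\Delta$ be the ramification divisor of $\nu$; its degree is $2m$. We use the standard fact that the trace $\Tr:k(C)\to k(\nu)$ makes $\nu_*\cO(D)$ and $\nu_*\cO(\Delta-D)$ dual bundles. The following lemma is known \cite{V3,PV,SV}. The proof by a trace form follows \cite{Ha}.

\begin{lemma}\label{lem:exist}
The set $T_{\mathbf R}(\Gamma)$ is non-empty if and only if $F$ is real and $\nu^{-1}(\mathbf{RP}^1)=C(\mathbf R)$. In this case $C$ is the double of the connected surface $C_+=\{\im\nu>0\}$, whose boundary is $C(\mathbf R)$.
\end{lemma}

\begin{proof}
If $M$ is Hermitian, then $F$ is real and a general real fibre of $\nu$ consists of real points. By continuity every real fibre does.

Now assume the stated condition. The complement of $C(\mathbf R)$ has at most two components, so $C_+$ is connected. The preimage of $\mathbf{RP}^1$ is a smooth real curve, so $\nu$ is unramified on it. Hence $\Delta=D+\bar D$ with $D\subset C_+$ of degree $m$. For $s,s'\in H^0(\cO(D))$, the function $\Tr(s\bar s')$ is regular on $\mathbf P^1$, hence constant. On every real fibre it equals $\sum s(z)\overline{s'(z)}$.

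A section vanishing on $Z$ thus vanishes on all real fibres and is zero. So $[D]$ defines a ray $M$. The basis with $s_i(z_j)=\delta_{ij}$ is orthonormal. Therefore, over each real $\nu$, the vectors $s(z)$ form an orthonormal eigenbasis of $A+\nu M$ with real eigenvalues. It follows that $M$ is Hermitian.
\end{proof}

Let $G\subset\Jac(C)$ be the group of classes of the divisors $\bar D-D$. We may take $D$ of degree zero by adding real points. So $G$ is the image of $\xi\mapsto\bar\xi-\xi$, a compact connected real torus of dimension $g$.

\begin{theorem}\label{th:real}
Suppose $T_{\mathbf R}(\Gamma)\ne\emptyset$.
\begin{itemize}
\item[(a)] The unitary reflections are the maps $R_p=R_{p\bar p}$ with $p\notin C(\mathbf R)$. Each is defined on all of $T_{\mathbf R}(\Gamma)$. It is positive exactly when $p\in C_+$.
\item[(b)] They generate a transitive Abelian group of transformations of $T_{\mathbf R}(\Gamma)$. Hence, for any neutral element $O$, grids of unitary double reflections define the sum of every pair of rays. Modulo unitary symmetries, the resulting group is $G$.
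\end{itemize}
\end{theorem}

\begin{proof}
(a) We have $u_M(\bar p)=n_M(p)^*$ at smooth points of $\Gamma$, and by continuity for all $p\notin H$. So $u_M(\bar p)n_M(p)\ne0$. For non-real $p$, the reflection $R_p$ has
$$
t=\overline{\nu(p)}/\nu(p),\qquad c=2i\,\im\nu(p)/|\nu(p)|^2 .
$$
Conversely, if $R_{pq}$ is unitary, then $|t|=1$ and $c\in i\mathbf R$ give $\nu(\bar q)=\nu(p)$. Also $n_M(\bar q)=u_M(q)^*=n_M(p)$. Since $n_M$ separates the points of a fibre, $q=\bar p$.

\smallskip

(b) Let $M\in T_{\mathbf R}(\Gamma)$. Choose a hyperplane section $D$ of $n_M$ that avoids $C(\mathbf R)$, and regard the coordinates $s_i$ of $n_M$ as functions in $H^0(\cO(D))$. The function $\varphi=\sum s_i\bar s_i$ is positive on $C(\mathbf R)$. Orthogonality of the eigenvectors over general real $\nu$ gives
$$
\Tr(s_i\bar s_j/\varphi)=\delta_{ij}.
$$
The $s_i$ are a frame of $\nu_*\cO(D)$, so the $\bar s_j/\varphi$ are a frame of $\nu_*\cO(\Delta-D)$. But the $\bar s_j$ are a frame of $\nu_*\cO(\bar D)$. Hence $\dv\varphi=\Delta-D-\bar D$.

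Define $D',\varphi'$ in the same way for a second ray $M'\in T_{\mathbf R}(\Gamma)$. Put $E=D'-D$ and $\psi=\varphi/\varphi'$. Then $\dv\psi=E+\bar E$, and $\psi>0$ on $C(\mathbf R)$.

Let $U$ be a small neighbourhood of the closure of $C_+$. Since $U$ is not compact, it carries a meromorphic function $f$ with divisor $E|_U$. On $\bar U$, the function $\psi/\bar f$ has divisor $E|_{\bar U}$. So $\cO(E)$ is defined by the transition function $f\bar f/\psi$ on the union of annuli $U\cap\bar U$. This function is positive on $C(\mathbf R)$. Its positive square root defines a line bundle $\eta$ with $\eta^2\cong\cO(E)$. Conjugation fixes the square root and interchanges the two charts, so $\bar\eta\cong\eta^{-1}$. Thus $\cO(E)\cong\eta\otimes\bar\eta^{-1}$ lies in $G$.

Real points cancel in a divisor $\bar D-D$. So by Theorem \ref{th:shift}, the maps $R_p$ realize all translations by $G$, and they carry $M$ to a Hermitian ray $M''$ with $M'=dM''d^{-1}$ for a diagonal $d$. The matrix $d^*d$ commutes with $A$ and $M''$, so it is scalar, and we may take $d$ unitary.

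Finally, choose a rational function $f_1$ with $f_1(z_i)^2=d_i$. Then $f_1/\bar f_1$ has the values $d_i$ on $Z$, and its divisor has the form $\bar D_1-D_1$. The corresponding product of the maps $R_p$ is conjugation by $d^{\pm1}$. This proves transitivity. The remaining assertions follow from Theorems \ref{th:shift} and \ref{th:double}.
\end{proof}

The next theorem is the billiard form of the classical bound on the number of zeros of an extremal function \cite{Ah,Wi}.

\begin{theorem}\label{th:positive}
Any ray of $T_{\mathbf R}(\Gamma)$ can be carried to any other, up to a symmetry, by at most $g$ positive reflections. If $C(\mathbf R)$ has $g+1$ components, some pair of rays requires $g$.
\end{theorem}

\begin{proof}
We must represent $\xi\in G$ by $\bar D-D$, where $D\ge0$ lies in $C_+$ and has degree at most $g$. For $p\in C_+$, the fibre $H_p$ lies in $C_+$ and is linearly equivalent to $\bar H_p$. So $-p$ can be replaced by $H_p-p$, and $\xi$ has some effective representative $D_0\subset C_+$.

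Let $\mathcal G$ be the Green function of $C_+$ with pole at a point $x\notin D_0$. Consider the effective divisors of degree $\deg D_0$ on the closure of $C_+$ that represent $\xi$. They form a compact set, so one of them minimizes the sum of the values of $\mathcal G$. Discard its boundary points, which affect neither the class nor the sum. Let $D$ be what remains and let $e=\deg D$. Note that $x\notin D$.

Let $\omega_1,\dots,\omega_g$ be a basis of real holomorphic differentials. The differential $\omega_0=2i\,\partial\mathcal G$ extends by reflection to a real differential on $C$ with simple poles at $x,\bar x$. Near $D$, define holomorphic functions on $\mathrm{Sym}^eC_+$ by $\Phi_j(D')=\int_D^{D'}\omega_j$. Then $D$ minimizes $\im\Phi_0$ subject to $\im\Phi_1=\dots=\im\Phi_g=0$. So the differentials of these $g+1$ real functions are linearly dependent at $D$.

Consequently, for some non-zero real combination $\omega$ of the $\omega_j$, the holomorphic function $\int_D^{D'}\omega$ has a critical point at $D$. This means that $\omega$ vanishes on $D$, with multiplicities, as one sees by using power sums as coordinates. Being real, $\omega$ also vanishes on $\bar D$. It has at most $2g$ zeros, so $e\le g$.

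\smallskip

Now let $C(\mathbf R)$ have $g+1$ components, with harmonic measures $w_0,\dots,w_g$. Extend these additively to divisors in $C_+$. If $D-\bar D=\dv f$, then $f\bar f$ is constant, and $w_j(D)$ is the winding number of $f$ along the $j$-th component. So the $w_j$ induce a homomorphism
$$
G\to\Bigl\{\vartheta\in(\mathbf R/\mathbf Z)^{g+1}:\ \sum\vartheta_j=0\Bigr\}.
$$
The functions $1,w_1,\dots,w_g$ are linearly independent. Hence the sums of $g$ values of $(w_1,\dots,w_g)$ fill an open set, and the homomorphism is onto. Take $\xi$ with all $\vartheta_j=g/(g+1)$. Any effective representative $D$ of $\xi$ has $w_j(D)\ge g/(g+1)$ for all $j$. So $\deg D=\sum w_j(D)\ge g$.
\end{proof}

\section{Theorems of Poncelet Type and Their Generalizations}\label{sec:poncelet}

\subsection{Poncelet Porism and Cayley Condition for an Arbitrary Curve}

\begin{theorem}[Poncelet Porism]\label{th:poncelet}
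A trajectory in $T(\Gamma)$ with labels $(p_1,q_1),\dots,(p_\ell,q_\ell)$ returns to its initial ray up to a symmetry if and only if $\sum(q_j-p_j)$ is the divisor of a function $f$. It returns exactly if and only if, in addition, $f(z_1)=\dots=f(z_N)$.

Hence, if one trajectory closes in either sense, so does every trajectory in $T(\Gamma)$ with the same labels, taken in any order.
\end{theorem}

\begin{proof}
Combine Theorem \ref{th:shift} with Proposition \ref{prop:bundles}.
\end{proof}

\begin{corollary}\label{cor:disc}
Let $p_1,\dots,p_\ell\in C_+$. The positive trajectories with these labels close up to a symmetry if and only if $D=p_1+\dots+p_\ell$ is the zero divisor of a proper holomorphic map from $C_+$ to the unit disc.
\end{corollary}

\begin{proof}
If $\dv f=D-\bar D$, then $f\bar f$ is constant. After scaling, $|f|=1$ on $C(\mathbf R)$, and $f$ is the required map. The converse is the Schwarz reflection principle.
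\end{proof}

For a smooth caustic, the periodicity of $R_{pq}$ can be read from $F$. Suppose $F_\lambda\ne0$ at $p$ and $q$. Let $\lambda_p(x)$ and $\lambda_q(y)$ be the expansions of $\lambda$ in $x=\nu-\nu(p)$ at $p$ and in $y=\nu-\nu(q)$ at $q$. Define $B_{ij}$ by
$$
\frac{F(\lambda_q(y),\,\nu(p)+x)}{(\lambda_q(y)-\lambda_p(x))\,(\nu(q)+y-\nu(p)-x)}=\sum_{i,j\ge0}B_{ij}\,x^iy^j .
$$
This is a power series, since $\lambda-\lambda_p(x)$ divides $F(\lambda,\nu(p)+x)$. Let $K$ be the $g\times\ell$ matrix whose rows are the first $\ell$ coefficients of the series $y^\alpha\lambda_q(y)^\beta$, for $\alpha+\beta\le N-3$.

\begin{theorem}[Cayley Condition]\label{th:cayley}
Under these assumptions, the trajectories of $R_{pq}$ close up to a symmetry after $\ell$ reflections if and only if
$$
\mathrm{rank}\begin{pmatrix}
B_{1,0}&\dots&B_{1,\ell-1}\\
\vdots&&\vdots\\
B_{\ell-1,0}&\dots&B_{\ell-1,\ell-1}\\[2pt]
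&K&
\end{pmatrix}<\ell .
$$
\end{theorem}

\begin{proof}
The differentials with polar divisor at most $\ell p$ form a space of dimension $g+\ell-1$. By Riemann--Roch, those vanishing on $\ell q$ form a subspace of dimension $g$ if $\ell p\sim\ell q$, and $g-1$ otherwise. So closure means that the first $\ell$ Taylor coefficients at $q$ of a basis form a matrix of rank less than $\ell$.

The differential $\omega=d\nu/F_\lambda$ has divisor $(N-3)H$. The holomorphic differentials are its multiples by polynomials of degree at most $N-3$, and they account for $K$. Put
$$
\sum_i\phi_i\,x^i=\frac{F(\lambda,\nu(p)+x)}{(\lambda-\lambda_p(x))(\nu-\nu(p)-x)},\qquad \phi_i\in k(C).
$$
The quotient $F(\lambda,\nu(p)+x)/(\lambda-\lambda_p(x))$ is monic of degree $N-1$ in $\lambda$. Hence for $i\ge1$ the poles of $\phi_i$ at infinity are bounded by $(N-3)H$. Its finite poles lie in $H_p$. On $C$, the numerator is also divisible by $\nu-\nu(p)-x$, so the finite poles satisfy $\lambda=\lambda(p)$ as well. Thus $p$ is the only finite pole. Its order is $i+1$, with leading coefficient $F_\lambda(p)$.

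The differentials $\phi_1\omega,\dots,\phi_{\ell-1}\omega$ therefore complete the basis. The expansion of $\phi_i$ at $q$ is $\sum_jB_{ij}y^j$, and the common factor $\omega$ does not change the rank.
\end{proof}

\begin{example}
Let $N=4$ and
$$
F=\lambda^4-5(1+\nu^2)\lambda^2+(1+\nu^2)(5+3\nu^2).
$$
As a quadratic in $\lambda^2$, it has discriminant $(1+\nu^2)(5+13\nu^2)$. The discriminant, the constant term and the leading form all have simple roots. So $\Gamma$ is a smooth quartic, a non-hyperelliptic curve of genus $3$. For real $\nu$ all four roots are real, and Lemma \ref{lem:exist} applies.

Take $p=(0,i)$. Then $R_p$ is a reflection in $\cQ_0$ with $t=-1$. The function $(1+i\nu)/(1-i\nu)$ has divisor $4p-4\bar p$ and equals $1$ on $Z$. So every trajectory of $R_p$ with this caustic closes exactly after four reflections.

Some of them lie in ordinary real three-space. The map $(\lambda,\nu)\mapsto(\bar\lambda,-\bar\nu)$ preserves the divisor $D$ in the proof of Lemma \ref{lem:exist} and fixes each $z_i$. So the ray constructed there satisfies $\bar M=-M$: it is $i$ times a real skew-symmetric matrix. Since $A+iM$ is real, its four mirrors are real tangent planes of $\cQ_0$.
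\end{example}

\subsection{One Billiard Table for All Bordered Riemann Surfaces}

We now fix the quadric and the ratio, as well as the confocal family.

\begin{theorem}\label{th:table}
Let $g\ge1$. Fix a real $A$, a real number $a\notin\{a_i\}$ with at least $2g+1$ of the $a_i$ on each side of it, and $t\ne1$ with $|t|=1$. Let $\Sigma$ be any connected compact bordered Riemann surface whose double has genus $g$, and let $p$ be any interior point.

Then there is a caustic $\Gamma$ with $T_{\mathbf R}(\Gamma)\ne\emptyset$ such that $C_+$ is the interior of $\Sigma$ and $R_p$ is a reflection in $\cQ_a$ with ratio $t$.
\end{theorem}

\begin{proof}
Let $C$ be the double, with $C(\mathbf R)$ oriented as $\partial\Sigma$. Let $\Omega_0$ be the space of real holomorphic differentials. Let $\Omega\supset\Omega_0$ be the space of real differentials with at most simple poles at $p,\bar p$. Their dimensions are $g$ and $g+1$.

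Every $\omega\in\Omega_0$ has integral zero over $\partial\Sigma$. So if $\omega\ne0$, it is negative on some positive tangent vector of the boundary. The positive tangent vectors, as functionals on $\Omega_0$, therefore generate $\Omega_0^*$ as a convex cone. By Steinitz's theorem, at most $2g$ of them already do so. Adding further vectors, we obtain positive tangent vectors $v_1,\dots,v_{2g+1}$ at distinct points with the same property.

For $i=1,\dots,N$ let $\xi_i$ be one of the $v_j$. Choose them so that each $v_j$ is used for some $a_i<a$ and for some $a_i>a$. We claim that the functionals
$$
(\omega,\eta)\mapsto\omega(\xi_i)+(a_i-a)\,\eta(\xi_i)
$$
generate $(\Omega_0\oplus\Omega)^*$ as a convex cone. Suppose they are all non-negative at $(\omega,\eta)$. For each $j$, the function $s\mapsto\omega(v_j)+s\eta(v_j)$ is then non-negative at some $s<0$ and at some $s>0$, hence at $0$. This forces $\omega=0$, and then $\eta(v_j)=0$ for all $j$. A non-zero element of $\Omega$ has at most $2g$ zeros, so $\eta=0$. The claim follows.

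The property just proved persists under small perturbations. So we may move the $\xi_i$ to distinct points $z_i$. It also implies that some combination of the functionals with strictly positive coefficients vanishes. After rescaling the $\xi_i$, we have
\begin{equation}\label{eq:balance}
\sum_i\omega(\xi_i)=0\quad(\omega\in\Omega_0),\qquad
\sum_i(a_i-a)\,\eta(\xi_i)=0\quad(\eta\in\Omega).
\end{equation}

Let $x_i$ be a real local coordinate at $z_i$ with $dx_i(\xi_i)=1$. By (\ref{eq:balance}) and the residue criterion for the Mittag-Leffler problem, there are rational functions $f,f_1$ whose only principal parts are $-1/x_i$ and $-(a_i-a)/x_i$, respectively. Averaging with the conjugates, we make them real. Apply the residue theorem to $f_1\eta$ with $\eta\in\Omega\setminus\Omega_0$. Together with (\ref{eq:balance}), it gives $f_1(p)=f_1(\bar p)$. So $f_1(p)$ is real, and we may assume $f_1(p)=0$.

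Since $\im x_i>0$ inside $\Sigma$, the harmonic function $\im f$ has a non-negative lower limit at every boundary point. By the maximum principle, $\im f>0$ inside $\Sigma$. Adding a real constant to $f$, we can give $f(p)$ any argument in $(0,\pi)$. So we may assume $f(p)/\overline{f(p)}=t$. Put
$$
\nu=-1/f,\qquad \lambda=a+f_1/f .
$$
These functions satisfy (\ref{eq:data}), and $\nu$ is real only on $C(\mathbf R)$. By Lemma \ref{lem:exist}, $T_{\mathbf R}(\Gamma)\ne\emptyset$. Finally, $\lambda(p)=\lambda(\bar p)=a$ and $\nu(\bar p)/\nu(p)=t$. Thus $R_p$ has the required quadric and ratio.
\end{proof}

\begin{example}
Let $\ell$ be an odd prime and $r\ge3$. Let $\Sigma$ be the surface
$$
y^\ell=\zeta(\zeta-b_2)\cdots(\zeta-b_r),\qquad|\zeta|\le1,
$$
where the $b_j$ are distinct and $0<|b_j|<1$. Its double has genus $(\ell-1)(r-1)>\ell-1$. By the Castelnuovo--Severi inequality, it is not hyperelliptic. Let $p$ be the point over $\zeta=0$. By Corollary \ref{cor:disc}, the trajectories given by Theorem \ref{th:table} have period $\ell$ up to symmetry. In the proof of that theorem we may choose the $z_i$ so that all $\zeta(z_i)$ are roots of unity. The trajectories are then exactly periodic, by Theorem \ref{th:poncelet}.
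\end{example}

\subsection{Ordinary Quadrics and Prym Varieties}

Let $\mathrm{char}\,k\ne2$, $N=2r$ and $A=\mathrm{diag}(b_1,b_1,\dots,b_r,b_r)$, with the $b_j$ distinct. Let $S$ be the permutation matrix that interchanges $x_{2j-1}$ and $x_{2j}$ for every $j$. For the quadratic form $x^TSx$, the matrix $A$ defines the ordinary confocal family
\begin{equation}\label{eq:ordinary}
\frac{x_1x_2}{b_1-a}+\dots+\frac{x_{2r-1}x_{2r}}{b_r-a}=0 ,
\end{equation}
whose axes are equal in pairs. Call a ray {\em skew} if $MS=-SM^T$. Skew rays are the linear line complexes of classical geometry, and those of rank two are lines.

Let $\sigma$ be a non-trivial involution of a smooth projective curve $C$. Let $P\subset\Jac(C)$ be the group of classes of the divisors $\sigma E-E$. It is the Prym variety if $\sigma$ has fixed points, and contains the Prym variety with index two otherwise \cite{Mu}.

\begin{theorem}\label{th:prym}
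Let $C$ have genus $g$ and let $r\ge2g+2$. There is a family of skew rays with a common caustic birational to $C$, parametrized up to symmetry by a dense open subset of a translate of $P$. On this family, the maps $R_{p,\sigma p}$ are orthogonal reflections in tangent hyperplanes of the quadrics (\ref{eq:ordinary}). Modulo symmetries, they generate $P$.
\end{theorem}

\begin{proof}
Let $C_0=C/\sigma$ have genus $g_0$. Choose a function $\lambda$ on $C_0$ of degree between $1$ and $g_0+1$, and points $y_j$ outside the branch locus with $\lambda(y_j)=b_j$. This is possible after adding a constant to $\lambda$. Let $z_{2j-1},z_{2j}$ be the points over $y_j$.

The anti-invariant part of $H^0(\cO_C(Z-(\lambda)_\infty))$ is the space of sections of a line bundle on $C_0$. Its degree is at least $r-(g_0+1)-(g-2g_0+1)\ge2g_0$, so it has no base points. Let $1/\nu$ be a general element of this space. Then (\ref{eq:data}) holds, and $\sigma^*\nu=-\nu$.

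The fibre over $\nu=0$ shows that $(\lambda,\nu)$ maps $C$ onto its image with degree at most two. If the degree were two, the deck involution would agree with $\sigma$ at $N>2g+2$ points and so would equal $\sigma$. This contradicts $\sigma^*\nu=-\nu$. Hence the map is birational.

Given (\ref{eq:data}) with $Z$ reduced, Sections \ref{sec:cayley} and \ref{sec:shift} used the distinctness of the $a_i$ only for this birationality and to ensure that $n_M(z_i)$ is the $i$-th coordinate point. The latter holds by construction for the rays obtained from pairs $(\cL,\tau)$. So the results of those sections apply to these rays.

The different $\Delta=\dv d\nu+2H$ is $\sigma$-invariant. It has even multiplicity at the fixed points, because $d\nu$ is anti-invariant. So $\Delta=D_0+\sigma D_0$ with $D_0\ge0$ of degree $m$. Consider the divisors $D=D_0+\sigma E-E$ with $E$ disjoint from $Z$. Their classes fill a translate of $P$, and all satisfy $D+\sigma D=\Delta$.

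We show that $H^0(\cO(D-H))=0$ at a general point of each component of this translate. Near such a point $h^0$ is constant, so any section $s$ extends to first order in all directions tangent to $P$. These directions form the anti-invariant part of $H^1(\cO_C)$. By Serre duality, they must all annihilate the holomorphic differential $s\,\sigma^*s\,d\nu$. This differential is itself anti-invariant, so it vanishes, and $s=0$.

Take any $D$ with $H^0(\cO(D-H))=0$. Let $M$ be the ray with class $[D]$, and $s$ the basis with $s_i(z_j)=\delta_{ij}$. The matrix $\Tr(s\,\sigma^*s^T)$ is regular on $\mathbf P^1$, hence constant, and at $\nu=0$ it equals $S$. Computing $\Tr(\lambda\,s\,\sigma^*s^T)$ in two ways gives
$$
(A+\nu M)S=S(A-\nu M)^T .
$$
So $M$ is skew, and $u_M(\sigma p)=n_M(p)^TS$. The label $(p,\sigma p)$ has $t=-1$ and $a=\lambda(p)$. Thus $R_{p,\sigma p}$ is the orthogonal reflection in a tangent hyperplane of (\ref{eq:ordinary}). By Theorem \ref{th:shift}, it adds $\sigma p-p$ to $D$. These translations preserve the family and generate $P$.
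\end{proof}

Theorems \ref{th:double} and \ref{th:poncelet} apply to this family. So double reflections give the group law of $P$, and the porism holds. By Wirtinger's theorem, the general principally polarized complex Abelian variety of dimension at most five is a Prym variety. In dimensions four and five it is not a Jacobian.

\section{Conclusion}\label{sec:conclusion}

The restriction to hyperelliptic curves in the geometry of confocal quadrics comes from the use of lines. Rays of rank $r$ obey the same law, satisfy the same Double Reflection Theorem, and produce the curves of gonality at most $r$. The billiard algebra and the Poncelet porism thereby extend to all Jacobians and all Prym varieties.

\smallskip

Two limits of the results should be noted. Over an algebraically closed field, the reflections generate the whole Jacobian, but the rays fill only the complement of a theta divisor. It would be interesting to find degenerate rays that complete it. Also, Dragovi\'c and Radnovi\'c suggested that a synthetic addition law might lead to new methods of separation of variables. The divisors of Lemma \ref{lem:cut} are of the kind already used for this purpose in \cite{AHH}, and we do not claim a new method.

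\subsection*{Table of Notations}

\begin{tabular}{ll}
$\cQ_a$ & a quadric of the confocal family defined by $A$\\
$\pi$, $h_\pi(t)$ & a mirror and its homology of ratio $t$\\
$\Gamma$, $C$, $g$ & a caustic, its normalization and the genus of $C$\\
$Z$, $H$, $H_q$ & the zeros of $\nu$, its poles, and its fibre through $q$\\
$n_M$, $u_M$ & the centres and axes of the mirrors of a ray $M$\\
$T(\Gamma)$, $T_{\mathbf R}(\Gamma)$ & the regular rays with caustic $\Gamma$, and the Hermitian ones\\
$R_{pq}$, $R_p$ & the reflections with labels $(p,q)$ and $(p,\bar p)$\\
$J_Z$ & the generalized Jacobian of $C$ with modulus $Z$
\end{tabular}

\end{document}
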